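\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,slashed}
\newcommand{\Li}{\mathrm{Li}_2}
\begin{document}

\title{Relativistic corrections and PMC scale-setting for the $\eta_c\rightarrow\gamma^{(*)}\gamma^{(*)}$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The next-to-next-to-leading-order (NNLO) predictions for the two-photon coupling of the $\eta_c$, including those based on the Principle of Maximum Conformality (PMC), contain two-loop terms only at leading order in the quark velocity $v$. We extend them in two directions. First, we derive the one-loop form factor for two arbitrary spacelike photon virtualities to all orders in $v$, as a one-dimensional integral. Second, for the decay width we obtain the order-$v^2$ term to all orders in $\beta_0\alpha_s$, as a combination of three ratios of Gamma functions. This gives the two-loop $n_f\alpha_s^2v^2$ coefficient in closed form and fixes the PMC scale of the relativistic correction. In the $V$ scheme this scale is $7.57\,m_c$ for factorization scale $\mu_\Lambda=m_c$, compared with the known $4.49\,m_c$ for the leading term. The formulas reproduce the known real-photon and light-cone limits, and the leading renormalon cancels at order $v^2$. Relativistic corrections are large for the width, but below one percent for the ratio $F(Q^2,0)/F(0,0)$ when it is written with the meson mass.
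\end{abstract}

\maketitle

\section{Introduction}

The two-photon coupling of the $\eta_c$ allows nonrelativistic QCD (NRQCD) factorization~\cite{BBL} to be compared with both experiment and lattice QCD. It is described by one form factor $F(Q_1^2,Q_2^2)$, and the width is
\begin{equation}
\Gamma_{\eta_c\rightarrow\gamma\gamma}=\frac{\pi}{4}\,\alpha^2M^3\,|F(0,0)|^2 ,
\end{equation}
where $M$ is the meson mass. For charmonium $\alpha_s$ and $v^2$ are of similar size, so the two expansions have to be treated together.

At leading order in $v$, the NNLO coefficient is known for real photons~\cite{CM,FJS,Abreu}, for one virtual photon~\cite{FJS} and for two~\cite{Babiarz}. It is large and negative. Wang {\it et al.}~\cite{Wang} applied the PMC~\cite{BLM,PMC} to it and found the scale $Q_\star=4.49\,m_c$, with a width of $5.79$ keV for $\mu_\Lambda=1$ GeV. More recently, Maxia {\it et al.}~\cite{Maxia} stabilized the series by moving a soft constant from the matrix element into the coefficient. Both analyses omit relativistic corrections. Lattice QCD gives $6.788(45)(41)$ keV~\cite{HPQCD}.

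The most complete continuum calculation is that of Babiarz {\it et al.}~\cite{Babiarz}. It adds the tree-level series in $v^2$ to the NNLO result and contains no mixed terms. The $\mathcal O(\alpha_sv^2)$ term is known for real photons~\cite{Jia,Guo} and for one timelike photon~\cite{Xu}. Braaten and Chen~\cite{BC} summed the quark-bubble terms of the real-photon amplitude at order $v^0$. To our knowledge, no mixed term has been published for two virtual photons, and no two-loop term for the order-$v^2$ coefficient of the width. Without the latter, the PMC cannot be applied to the relativistic correction.

In this paper we supply these results. Equation~(\ref{master}) gives the one-loop correction for all velocities and all spacelike virtualities. Equation~(\ref{borel1}) gives the leading-$\beta_0$ terms at order $v^2$ for the width, and Eq.~(\ref{C22}) the resulting two-loop coefficient. We normalize the amplitude to the decay constant, as was done at leading order in Ref.~\cite{LP}. The all-order matching in $v$ follows the treatment of the vector current in Ref.~\cite{BCLY}.

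\section{PMC scale-setting with relativistic corrections}

\subsection{The one-loop amplitude}

We set the pole mass $m_c=1$ and write $\kappa=C_F\alpha_s/4\pi$. The quarks have momenta $p_{1,2}=P/2\pm p$ with $v=|\mathbf p|$, and the photons have $k_i^2=-q_i$, where $q_i=Q_i^2/m_c^2\geq0$. Define
\begin{gather}
s=P^2=4(1+v^2)=4\cosh^2\tfrac\chi2,\qquad \beta=\tanh\tfrac\chi2,\qquad q_i=4\sinh^2\tfrac{\phi_i}2,\nonumber\\
\Sigma=s+q_1+q_2,\qquad\lambda=\Sigma^2-4q_1q_2,\qquad y_\pm=\tfrac12(\Sigma\pm\beta\sqrt\lambda).
\end{gather}
The exchanged quark has momentum $a=p_1-k_1$, and we put $y=1-a^2=\Sigma/2+\delta$. The $S$-wave projection is the uniform average $\langle\cdots\rangle$ over $y_-\le y\le y_+$. The crossed diagrams contribute equally after this average.

The spin-singlet projector is proportional to $\Pi=(\slashed p_1+1)(\slashed p_2+1)\gamma_5$. Take the photons along the 3-axis and let $b\wedge c=b^0c^3-b^3c^0$. The form factor is selected by
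\begin{equation}
\gamma^1(\slashed a+1)\gamma^2-\gamma^2(\slashed a+1)\gamma^1=2(1-\slashed a_\parallel)\gamma^1\gamma^2 .
\end{equation}
The trace of this matrix with $({\rm scalar}+\slashed V+\frac12[\slashed b,\slashed c])\gamma_5$ is a fixed constant times
\begin{equation}
b\wedge c+V\wedge a .\label{rule}
\end{equation}
For $\Pi$ this equals $-P\wedge k_1$, so the tree amplitude is proportional to $\langle1/y\rangle$. We will also need
\begin{equation}
\rho_i=\frac{p_i\wedge k_i}{P\wedge k_i}=\frac12+\frac{(\Sigma-2q_i)\delta}{\lambda},\qquad
\tau=\frac{P\wedge p_1}{P\wedge k_1}=1-\rho_1-\rho_2=-\frac{2s\delta}{\lambda}.
\end{equation}
The transverse momentum is $p_\perp^2=s(y_+-y)(y-y_-)/\lambda$, and $dp_\perp^2/dy=\tau$. If the tree structure $(\slashed a+1)\gamma^\mu$ is normalized to one, then $\gamma^\mu$, $(\slashed a+1)p_1^\mu$ and $p_1^\mu$ project to $\tau$, $-p_\perp^2/2$ and $0$, respectively.

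Let $f$ be the axial decay constant of the pair. The axial Ward identity relates it to the pseudoscalar density multiplied by the bare mass. We write
\begin{equation}
F=2e_c^2\,f\,\langle1/y\rangle\,(1+\kappa\,r),\qquad r=\frac{\langle R/y\rangle}{\langle1/y\rangle}.\label{def}
\end{equation}
Here $R$ is the relative one-loop correction to the two-photon diagram minus that to the density. The wave-function renormalization cancels in $R$. We work in four dimensions and Feynman gauge, with gluon mass $m_g$ and Pauli--Villars mass $\Lambda$. Primes denote $y$ derivatives, and $g=\ln y/(y-1)$.

{\it Self-energy.} The self-energy is $\kappa(4I_0-2I_1\slashed a)$, where
\begin{gather}
I_k=\int_0^1dx_0\,x_0^k\ln\frac{x_0\Lambda^2}{(1-x_0)(1-x_0+x_0y)},\nonumber\\
I_0=\ln\Lambda^2+1-yg,\qquad 2I_1=\ln\Lambda^2+\tfrac52-2yg-y^2g'.
\end{gather}
The mass counterterm is $\delta m=4I_0(0)-2I_1(0)$. The diagram gives
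\begin{equation}
R_\Sigma=(\tau-2/y)\,\sigma-2I_1,\qquad \sigma=4I_0-2I_1-\delta m=y^2g'-2yg .\label{RS}
\end{equation}

{\it Vertices.} Let $x_0,x_1,x_3$ be the Feynman parameters of the gluon, the quark adjacent to the external line, and the exchanged quark. Put $z=x_1+x_3=1-x_0$ and $\Delta=z^2+qx_1x_3+yx_0x_3$. The Dirac equation reduces the numerator at zero shifted loop momentum to
\begin{equation}
\big[2\Delta+4-8z+2x_0(q-y)\big]\gamma^\mu+2x_0(\slashed a-1)\gamma^\mu+4x_0\big[z-(1-x_3)(\slashed a-1)\big]p_1^\mu .
\end{equation}
Define $U_k=\int x_0^k/\Delta$, integrated over the simplex. The projection rules give, for $q=q_1$ or $q_2$,
\begin{equation}
R_V=\int\Big[2\ln\frac{x_0\Lambda^2}{\Delta}-2\Big]+4U_0-2\big[4+q-(1+\tau)y\big]U_1+2p_\perp^2(U_1-U_2).\label{RV}
\end{equation}

{\it Box and density.} Let $l_1+l_2=P$ be the quark momenta after gluon exchange, and $D_i=l_i^2-1$. The contraction $\gamma_\rho\Pi\gamma^\rho=2(\slashed P-s)\gamma_5$ removes all dependence on $p$ from the numerator. The matrix $2(\slashed l_1+1)(\slashed P-s)(\slashed l_2+1)$ has scalar part $-2s\,l_1\!\cdot l_2$, vector part $2[(2-s)P+D_1l_2+D_2l_1]$ and bivector part $(2-s)[\slashed l_1,\slashed l_2]$. By Eq.~(\ref{rule}), the box numerator divided by the tree numerator is
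\begin{equation}
-2(s-2)+2D_2\frac{l_1\wedge k_1}{P\wedge k_1}+2D_1\frac{l_2\wedge k_2}{P\wedge k_2}.
\end{equation}
Thus only the scalar box $D_0$ survives, together with two triangles. The scalar part gives the correction to the density, which involves the scalar $s$-channel triangle $C_0$:
\begin{equation}
R_\Box=2(s-2)\,yD_0+2y\sum_i\rho_iU_1(q_i),\qquad R_P=-2(s-2)C_0+2I_1(0).\label{RB}
\end{equation}
The measure is $d^4l/i\pi^2$, and $R_P$ includes the factor for the bare mass. In total, $R=R_\Sigma+R_V(q_1)+R_V(q_2)+R_\Box-R_P$.

{\it Reduction of the triangles.} Set $x_3=zw$, $x_0/z=\zeta/y$ and $A=1+qw(1-w)$. Then
\begin{equation}
U_k=\int_0^1\!dw\int_0^\infty\!\frac{\zeta^k\,d\zeta}{(y+\zeta)^{k+1}(A+\zeta w)}=\frac{1}{k!}\frac{\partial^k(y^kJ)}{\partial y^k},\qquad
J=U_0=\int_0^1dw\,\frac{\ln(A/wy)}{A-wy}.\label{J}
\end{equation}
In particular, $U_1=(yJ)'$ and $U_1-U_2=-yU_1'/2$. Let $X_k=\int x_k/\Delta$ and $c=\phi\coth(\phi/2)$. The divergence theorem, applied to $\partial_1\ln\Delta$, $\partial_3\ln\Delta$ and $\sum_{k=1,3}\partial_k(x_k\ln\Delta)$, gives
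\begin{gather}
2X_1+(2-y+q)X_3=c-yg,\qquad (2-y+q)X_1+2(1-y)X_3+yJ=c,\nonumber\\
2\int\ln\Delta=c-3+yX_3 .
\end{gather}
Since $X_1+X_3=J-U_1=-yJ'$, these relations imply
\begin{gather}
\big[(y-q)^2+4q\big]J'+(y-q)J=(y+q)g-2qc/y,\label{ode}\\
\int\Big[2\ln\frac{x_0\Lambda^2}{\Delta}-2\Big]=\ln\Lambda^2+\frac12\big[1-yg-(4+q)J+(4+q-y)U_1\big].
\end{gather}
The cutoff now cancels in $R$. The last term of Eq.~(\ref{RV}) is integrated by parts, using $\langle p_\perp^2U_1'\rangle=-\langle\tau U_1\rangle$. There is no boundary term, because $p_\perp$ vanishes at $y_\pm$.

{\it The infrared-singular integrals.} Let $\xi=-e^{-\chi}+i0$ and $\mathcal L(x)=\Li(x)+\ln x\ln(1-x)$, and let $\psi$ run over the four values $\pm\phi_1\pm\phi_2$. The results of Beenakker and Denner~\cite{BD} read
\begin{align}
C_0&=\frac{\xi}{1-\xi^2}\Big\{\ln\xi\Big[2\ln\frac{1-\xi^2}{m_g}-\frac12\ln\xi\Big]+\frac{\pi^2}{6}+\Li(\xi^2)-2\mathcal L(\xi)\Big\},\nonumber\\
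yD_0&=\frac{-\xi}{1-\xi^2}\Big\{2\ln\xi\,\ln\frac{(1-\xi^2)y}{m_g}+\frac{\pi^2}{2}+\Li(\xi^2)+\phi_1^2+\phi_2^2-\sum_\psi\mathcal L(\xi e^\psi)\Big\}.\label{BDeq}
\end{align}
Define the odd function $H(x)=\frac12\int_0^xt\tanh(t/2)\,dt$. Two elementary identities are
\begin{equation}
\mathcal L(-e^x+i0)=-\frac{\pi^2}{12}+\frac{x^2}4+H(x)+i\pi\ln(1+e^x),\qquad \prod_\psi(1+e^{\psi-\chi})=e^{-2\chi}s\,y_+y_- .
\end{equation}
With them, Eq.~(\ref{BDeq}) gives
\begin{equation}
yD_0+C_0=\frac{1}{2\sinh\chi}\Big[\sum_\psi H(\chi+\psi)-2H(\chi)-\chi\ln y^2+i\pi\ln\frac{y^2}{y_+y_-}\Big].
\end{equation}
The gluon mass has cancelled. Averaging with weight $dy/y$ replaces $\ln y^2$ by $\ln(y_+y_-)$, so the imaginary part cancels too.

Collecting all terms, with $J_i=J(y,q_i)$ and $j\neq i$, we obtain
\begin{equation}
\boxed{\;r=B+\frac{1}{\ln(y_+/y_-)}\int_{y_-}^{y_+}\!dy\,\Big[\frac hy+\tau(yg'-2g)-\frac{\delta}{\lambda}\sum_i(4\Sigma-2q_i-6q_j)(yJ_i)'\Big]\;}\label{master}
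\end{equation}
where
\begin{align}
h&=-4+(y+4)g+y(y-2)g'+\sum_i\Big[\Big(\frac{5y}2-4-2q_i\Big)J_i+y\Big(\frac{5y}2-6-\frac{3q_i}2\Big)J_i'\Big],\nonumber\\
B&=2\coth\chi\,\Big[\sum_\psi H(\chi+\psi)-2H(\chi)-\chi\ln(y_+y_-)\Big].
\end{align}
This result is real and finite. It is also even and analytic in $\beta$ at $\beta=0$, since the integrand is analytic for $y>0$ and $B$ is even and regular in $\chi$. Hence $r$ has a convergent expansion in $v^2$ near threshold, with no Coulomb singularity.

To obtain the $\overline{\rm MS}$ NRQCD coefficients, we restore the correction to the density. It equals $R_P$ plus the wave-function term $-\ln\Lambda^2-\frac92-2\ln m_g^2$. Its imaginary part and its Coulomb term $2\pi^2\coth\chi$ belong to the NRQCD matrix elements, and $\ln m_g^2$ is replaced by $L=\ln(\mu_\Lambda^2/m_c^2)$. This leaves
\begin{equation}
c_P=-2-2L+2\coth\chi\Big[\chi L-\int_0^\chi t\coth\frac t2\,dt\Big]=-6+\Big(\frac{8L}3-\frac{52}9\Big)v^2+\cdots .
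\end{equation}
The resummed tree-level coefficient of Ref.~\cite{Babiarz} is therefore multiplied by $1+\kappa(r+c_P)$. This generates every $\mathcal O(\alpha_sv^{2n})$ coefficient of the two-quark $S$-wave operators. For the meson, $v^2$ is replaced by the ratio of matrix elements $\langle v^2\rangle$. Resumming the higher powers additionally uses the approximation $\langle v^{2n}\rangle\simeq\langle v^2\rangle^n$~\cite{BKL}.

\subsection{The order-$v^2$ term and checks}

Write $r=r_0+v^2r_1+\cdots$, $Y=2+(q_1+q_2)/2$ and $\Omega=Y^2-q_1q_2$. To this order, $\langle y\rangle=Y+2v^2$ and $\langle\delta^2\rangle=\Omega v^2/3$. With all functions evaluated at $y=Y$, Eq.~(\ref{master}) gives
\begin{align}
r_0&=h+B_0,\qquad B_0=\frac{2(q_1c_1+q_2c_2)}{Y}-4\ln Y,\nonumber\\
r_1&=\Big(2-\frac{\Omega}{3Y}\Big)h'+\frac\Omega6h''-\frac{2Y}3(Yg''-g')-\frac Y6\sum_i(8+q_i-q_j)(yJ_i)''\nonumber\\
&\quad+\frac43B_0-\frac{2(4Y-\Omega)}{3Y^2}+\frac{1}{3Y^3}\sum_iq_ic_i\big[(2+q_j)(q_j-q_i)-8\big].\label{r1}
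\end{align}
Equation~(\ref{ode}) eliminates all derivatives of $J_i$. The $\mathcal O(\alpha_sv^2)$ term thus contains only logarithms and the two triangles $J_1$ and $J_2$.

We have checked four limits.
\begin{enumerate}
\item For $q_2=0$, one has $YJ_1=\pi^2/3+\Li(1-Y)+\phi_1^2/2$ and $YJ_2=\pi^2/6-\Li(1-Y)$. Then $(r_0-6)/4$ agrees with Eq.~(6) of Ref.~\cite{FJS}.
\item For real photons, $r_0=\pi^2/2-4$ and $r_1=10/3-\pi^2/6-(16/3)\ln2$. The order-$v^2$ coefficient of the width is multiplied by $1+4\kappa(5\pi^2/16-49/12-L+\ln4)$, in agreement with Refs.~\cite{Jia,Guo}.
\item For $q_2=0$ and $q_1\to\infty$, the coefficient of $\ln q_1$ in $r$ is $3+\ln[(1-\beta^2)/4]$. This is the light-cone logarithm $3+2\ln x$~\cite{LB}, averaged with weight $dx/x$ over $|2x-1|<\beta$.
\item For $q_1=q_2=q\to\infty$, Eq.~(\ref{ode}) gives $J\simeq(\ln q+2)/q$ and $yJ'\simeq-J/2$. The triangle terms cancel and $B\to0$, so $r\to-3$ for every $\beta$. This is the factor $1-\alpha_s/\pi$ required at equal virtualities~\cite{AC}.
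\end{enumerate}

\subsection{The $\beta_0$ terms of the width at order $v^2$}

We now set $q_1=q_2=0$ and multiply the gluon propagator by $(-l^2)^{-u}$, where $l$ is the gluon momentum. The resulting function $r(u)$ is the Borel transform of the bubble chain in the $V$ scheme. The chain contributes $\kappa_V\sum_kb^k\,\partial_u^kr(0)$, where $b=\beta_0\alpha_s^V/4\pi$, $\beta_0=11-2n_f/3$, and the coupling is taken at $m_c$.

The Dirac algebra above is unchanged. In the parameter integrals, $\ln(x_0\Lambda^2/\Delta)$ becomes $(x_0/\Delta)^u/u$, and the finite terms acquire a factor $(x_0/\Delta)^u$. Three functions appear:
\begin{equation}
G_1=\frac{\Gamma(1+u)\Gamma(1-2u)}{\Gamma(1-u)},\qquad G_2=\frac{\Gamma(\frac{1+u}2)\Gamma(1-u)}{\Gamma(\frac{1-u}2)},\qquad G_3=\frac{\Gamma(1+\frac u2)\Gamma(1-u)}{\Gamma(1-\frac u2)} .
\end{equation}
Define
\begin{equation}
E_k=\frac1u\int_0^1dt\,t^{k+u}(1-t)^{-u}\big[(1-t)^{-u}-(1-t+ty)^{-u}\big].
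\end{equation}
Then $I_k=I_k(0)-E_k$, with $I_0(0)=G_1/[u(1-u)]$ and $I_1(0)=I_0(0)(1+u)/(2-u)$. The $w$ integration is elementary for real photons. It gives $yU_k=E_{k-1}$ and
\begin{equation}
\Big(\frac2u-2\Big)\int\Big(\frac{x_0}{\Delta}\Big)^u=2(I_0-I_1)-\frac2y(E_{-1}-2E_0+E_1).
\end{equation}
Insert these in Eqs.~(\ref{RS}), (\ref{RV}) and (\ref{RB}), with $\rho_i=y/s$ and $p_\perp^2=y-y^2/s-1$. With $E=E_0+E_1$, the result is
\begin{equation}
R=\tilde h+2(s-2)(yD_0+C_0),\qquad \tilde h=-\frac{12G_1}{(1-u)(2-u)}+\frac{4E_{-1}}y+4\Big(1-\frac1y\Big)E .
\end{equation}
At the threshold value $y=2$, the factors $1-t$ and $1-t+ty$ combine into $1-t^2$. All the integrals then reduce to Euler Beta functions:
\begin{gather}
E_{-1}=\frac{G_1-G_3}{u^2},\qquad E_{-1}'+E_{-1}''=\frac{G_2}2,\qquad E=\frac{3G_1-(2-u)G_2-(1-u)G_3}{u(1-u)(2-u)},\nonumber\\
E'=\frac{G_3}{2-u},\qquad E''=\frac{1+u}{2u}\Big[\frac{1+u}{1-u}G_2-\frac{2+u}{2-u}G_3\Big].
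\end{gather}

For $D_0$ and $C_0$ we need the hard region~\cite{BS}. It is obtained by expanding the parameter integrands in $v^2$ and continuing analytically in $u$. The box is $D_0=(1+u)\int x_0^u\mathcal F^{-2-u}$, where
\begin{equation}
\mathcal F=(x_-^2-x_3^2+2x_3)-v^2(x_+^2-x_-^2)+(y-2)x_0x_3,\qquad x_+=x_1+x_2,\quad x_-=|x_1-x_2| .
\end{equation}
The first bracket is the triangle polynomial $\Delta$ at $y=2$, with $x_1$ replaced by $x_-$. It does not depend on $x_+$, so the $x_+$ integral is elementary at each order. Using $\langle y-2\rangle=2v^2$ and $\langle(y-2)^2\rangle=4v^2/3$, we find
\begin{equation}
\langle D_0\rangle=W+v^2\Big[2W'+\frac{2(1+u)}{3(3+u)}W''+\frac{2W_0+2(2+u)W_1}{3+u}\Big].
\end{equation}
Here $W=\int x_0^{1+u}\Delta^{-2-u}$ and $W_k=\int z^kx_0^{2+u}\Delta^{-3-u}$ are triangle integrals. At $y=2$ they are again Beta functions:
\begin{gather}
yW=\frac1{2(1+u)}\Big[\frac{G_2}u-\frac{G_1}{1+2u}\Big],\qquad (yW)'=-\frac{G_2}{4u}-\frac{G_3}{4(1+u)},\qquad (yW)''=\frac{G_2}{4u}+\frac{(2+u)G_3}{4(1+u)},\nonumber\\
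(2+u)yW_0=\frac{(1+u)G_1}{4(1+2u)(3+2u)}+\frac{G_3}{4(1+u)},\qquad (2+u)yW_1=\frac{G_1}{4(1+2u)}-(yW)' .
\end{gather}
The $s$-channel triangle is
\begin{equation}
C_0=\frac{G_1}{2u}\int_0^1\!dx\,[1-sx(1-x)]^{-1-u}\;\to\;-\frac{G_1}{2u(1+2u)}\Big[1-\frac{2(1+u)}{3+2u}v^2\Big].\label{C0u}
\end{equation}
Since $2\langle1/y\rangle=1-2v^2/3$, we obtain $\langle D_0\rangle/\langle1/y\rangle+C_0=\Phi_0+v^2\Phi_1$, with
\begin{equation}
\Phi_0=\frac{G_2-G_1}{2u(1+u)},\qquad
\Phi_1=\frac{(12+13u+3u^2)G_1}{6u(1+u)(2+u)(3+u)}-\frac{(2+u)G_2}{6u(1+u)}-\frac{(1-u)G_3}{6(2+u)} .
\end{equation}
The Coulomb poles at $u=-1/2$ and $u=-3/2$ have cancelled. Finally, $r_0=\tilde h+4\Phi_0$ and $r_1=\frac43\tilde h'+\frac23\tilde h''+4\Phi_1+8\Phi_0$, which gives
\begin{align}
r_0(u)&=\Big[\frac2{u^2(1+u)}+\frac{6(1-2u)}{u(1-u)(2-u)}\Big]G_1-\frac{4G_2}{1-u^2}-\frac{4G_3}{u^2(2-u)},\label{borel0}\\
r_1(u)&=\frac23\Big\{-\Big[\frac{2-6u+u^2}{u^2(1-u)(2-u)}+\frac{8+3u}{u(1+u)(2+u)}\Big]G_1+\Big[\frac3{1-u}+\frac{4-u}{u(1+u)}\Big]G_2\nonumber\\
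&\qquad\quad+\frac{2(1-u)(2-u-u^2+u^3)}{u^2(4-u^2)}\,G_3\Big\}.\label{borel1}
\end{align}
The order-$v^0$ case was treated in Ref.~\cite{BC}; Eq.~(\ref{borel1}) is the new result.

To expand in $u$, we use $\ln G_1=2\zeta_2u^2+2\zeta_3u^3+\cdots$, $\ln G_2=-2u\ln2+\zeta_2u^2/2+\cdots$ and $\ln G_3=\zeta_2u^2/2+\zeta_3u^3/4+\cdots$. The poles at $u=0$ cancel, and
\begin{align}
r_0(u)&=\frac{\pi^2}2-4+\Big(8\ln2-6+\frac{\pi^2}4+\frac72\zeta_3\Big)u+\cdots,\nonumber\\
r_1(u)&=\frac{10}3-\frac{\pi^2}6-\frac{16}3\ln2+\Big(\frac{13}3+\frac83\ln2+\frac{16}3\ln^22-\frac{5\pi^2}{12}-\frac76\zeta_3\Big)u+\cdots .
\end{align}
The constant terms agree with Eq.~(\ref{r1}), where the box was evaluated by a different method.

The pole at $u=1/2$ provides a test away from $u=0$. At fixed $s$, the tree-level ratio $F/f$ depends on the quark mass only through $\mathrm{artanh}(\beta)/\beta$. The pole mass has the Borel transform $\delta m=6G_1/[u(2-u)]$, which is $8G_1$ near $u=1/2$. Cancellation of this renormalon requires the singular part of $r$ to be
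\begin{equation}
16G_1(1+v^2)\frac{\partial}{\partial v^2}\ln\frac{\mathrm{artanh}\,\beta}{\beta}=G_1\Big(\frac{16}3-\frac{32}{45}v^2+\cdots\Big).
\end{equation}
The coefficients of $G_1$ in Eqs.~(\ref{borel0}) and (\ref{borel1}) at $u=1/2$ are exactly $16/3$ and $-32/45$.

\subsection{The PMC scale of the relativistic correction}

In the normalization of Ref.~\cite{BBL}, the width is
\begin{equation}
\Gamma_{\eta_c\rightarrow\gamma\gamma}=\frac{2\pi\alpha^2e_c^4}{m_c^2}\,\big|\langle0|\chi^\dagger\psi|\eta_c\rangle\big|^2\,\big|\mathcal C_0+\mathcal C_2\langle v^2\rangle\big|^2 ,
\end{equation}
where $\mathcal C_0+\mathcal C_2v^2=(1-2v^2/3)[1+\kappa(r+c_P)]$. The wave-function term is now $-(1+u)\,\delta m$. Together with Eqs.~(\ref{RB}) and (\ref{C0u}), it gives
\begin{align}
c_P(u)&=\frac{12(u^2+u-1)G_1}{(1+2u)(1-u)(2-u)}+\frac{4(2+u)G_1}{u(1+2u)(3+2u)}\,v^2\nonumber\\
&=-6+9u+\Big[\frac8{3u}-\frac{52}9+\Big(\frac{320}{27}+\frac{8\pi^2}9\Big)u\Big]v^2+\cdots .
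\end{align}
The Borel function of $\mathcal C_2$ therefore has the form $8/(3u)+e_0+e_1u+\cdots$.

We subtract the infrared pole in the $\overline{\rm MS}$ scheme by the method of Ref.~\cite{BG}. In $4-2\epsilon$ dimensions, the one-loop and one-bubble terms are $\kappa\,\mathcal G(\epsilon,\epsilon)/\epsilon$ and $\kappa b\,[\mathcal G(\epsilon,2\epsilon)/2-\mathcal G(\epsilon,\epsilon)]/\epsilon^2$, with the $\overline{\rm MS}$ coupling at $\mu_\Lambda$. The function $\mathcal G(\epsilon,u)=\sum g_{jk}\epsilon^ju^k$ is regular, so the finite parts are $g_{10}+g_{01}$ and $g_{02}-g_{20}/2$.

At $\epsilon=0$, $\mathcal G$ is $ue^{(5/3+L)u}$ times the Borel function. At $u=0$, it is the residue of the eikonal triangle, proportional to $1/\Gamma(1-\epsilon)$, divided by the bubble factor:
\begin{equation}
\mathcal G(\epsilon,0)=\frac83\,\frac{\Gamma(4-2\epsilon)}{6\,\Gamma(1-\epsilon)\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}=\frac83\Big(1-\frac{5\epsilon}3-\frac{\epsilon^2}3+\cdots\Big).
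\end{equation}
In terms of $\alpha_s^V(m_c)$, the two finite parts become $e_0+8L/3$ and $e_1+112/27-4L^2/3$. Dropping two-loop terms that are not proportional to $\beta_0$, we find
\begin{gather}
\mathcal C_0=1+\kappa_V\Big[\frac{\pi^2}2-10+b\Big(3+8\ln2+\frac{\pi^2}4+\frac72\zeta_3\Big)\Big],\label{C0res}\\
\mathcal C_2=-\frac23+\kappa_V\big[\mathcal C_2^{(1)}+b\,\mathcal C_2^{(2)}\big],\qquad \mathcal C_2^{(1)}=\frac{38}9-\frac{\pi^2}2-\frac{16}3\ln2+\frac83L,\\
\boxed{\;\mathcal C_2^{(2)}=\frac{55}3-\frac83\ln2+\frac{16}3\ln^22+\frac{11\pi^2}{36}-\frac72\zeta_3-\frac43L^2\;}\label{C22}
\end{gather}
In the $\overline{\rm MS}$ coupling, Eq.~(\ref{C0res}) reproduces the known two-loop term $C_FT_Fn_f\big(\frac{41}{36}-\frac{13\pi^2}{144}-\frac23\ln2-\frac7{24}\zeta_3\big)(\alpha_s/\pi)^2$~\cite{CM,FJS}. It also gives $Q_\star=4.49\,m_c$, as in Ref.~\cite{Wang}.

As in that analysis, light-by-light terms are not absorbed into the coupling. The PMC scale of the relativistic correction is then
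\begin{equation}
Q_\star^{(2)}=m_c\exp\Big[-\frac{\mathcal C_2^{(2)}}{2\,\mathcal C_2^{(1)}}\Big].
\end{equation}
It is independent of the renormalization scale. It depends on $\mu_\Lambda$ because the two NRQCD operators mix.

\section{Numerical results and discussions}

We take $M=2.9839$ GeV and $\langle v^2\rangle=0.2$, the central value used in Ref.~\cite{Babiarz}.

\subsection{The $\eta_c\rightarrow\gamma\gamma$ decay width}

For $m_c=1.5$ GeV, we find
\begin{align}
\mathcal C_2^{(1)}&=-4.409,&\mathcal C_2^{(2)}&=17.856,&Q_\star^{(2)}&=7.57\,m_c&&\text{for }\mu_\Lambda=m_c,\nonumber\\
\mathcal C_2^{(1)}&=-6.572,&\mathcal C_2^{(2)}&=16.979,&Q_\star^{(2)}&=3.64\,m_c&&\text{for }\mu_\Lambda=1\text{ GeV}.
\end{align}
Like the leading term, the relativistic correction has a PMC scale well above $m_c$. With the $\overline{\rm MS}$ coupling and both scales equal to $m_c$, the new term in $\mathcal C_2$ is $-0.584\,n_f(\alpha_s/\pi)^2$.

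For $\mu_\Lambda=1$ GeV, the NNLO result of Ref.~\cite{Wang} corresponds to $\mathcal C_0=0.655$. Using $\alpha_s^V(Q_\star^{(2)})\simeq0.23$, we obtain $\mathcal C_2\simeq-0.83$. At fixed matrix element, the order-$v^2$ term multiplies the width by $0.56$; its tree-level part alone gives $0.63$. This shift is larger than the higher-order uncertainty estimated in Ref.~\cite{Wang}. The matrix element used there would have to be redetermined at the same order, so we do not quote a new absolute width.

\subsection{The transition form factor}

Table~\ref{tab} lists values of Eq.~(\ref{r1}). For one real photon, $\langle1/y\rangle=(2/\Sigma)\,\mathrm{artanh}(\beta)/\beta$. If the pair mass is identified with $M$, so that $m_c^2=M^2/[4(1+\langle v^2\rangle)]$, the tree-level velocity dependence cancels in the ratio:
\begin{equation}
\frac{F(Q^2,0)}{F(0,0)}=\frac{1+\kappa\,[r(q,0)-r(0,0)]+\mathcal O(\alpha_s^2)}{1+Q^2/M^2}.\label{ratio}
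\end{equation}
The first relativistic correction to the shape is thus of order $\alpha_sv^2$.

We take the two-loop terms from Table I of Ref.~\cite{FJS} and convert them to the common scale $2m_c$, with $\alpha_s=0.26$. We expand the ratio in $\alpha_s$, which removes $\mu_\Lambda$. The $\mathcal O(\alpha_sv^2)$ term is below $0.4\%$ at the three singly virtual points. The totals lie about one standard deviation above the {\it BABAR} fit $1/(1+Q^2/\Lambda_{\rm fit})$, with $\Lambda_{\rm fit}=8.5\pm0.6\pm0.7$ GeV$^2$~\cite{BaBar}. At the doubly virtual point $q_1=q_2=7$, the new term changes $F(Q_1^2,Q_2^2)/F(0,0)$ by $+0.9\%$.

\begin{table}[htb]
\caption{One-loop coefficients, and the corrections to the numerator of Eq.~(\ref{ratio}) in percent.}\label{tab}
\begin{tabular}{c|cc|c|ccc|cc}
\hline
$(q_1,q_2)$&$r_0$&$r_1$&$Q^2$ (GeV$^2$)&$\alpha_s$&$\alpha_s^2$&$\alpha_sv^2$&ratio&{\it BABAR} fit\\
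\hline
$(0,0)$&$0.935$&$-2.008$&$0$&&&&$1$&$1$\\
$(5,0)$&$1.498$&$-1.411$&$9.3$&$1.6$&$0.9$&$0.33$&$0.503$&$0.478(27)$\\
$(10,0)$&$1.879$&$-1.367$&$18.5$&$2.6$&$1.4$&$0.35$&$0.338$&$0.314(23)$\\
$(25,0)$&$2.618$&$-1.578$&$46.4$&$4.6$&$1.9$&$0.24$&$0.172$&$0.155(14)$\\
$(7,7)$&$-0.519$&$-0.331$&&&&&&\\
\hline
\end{tabular}
\end{table}

\section{Summary}

We have derived the one-loop $\eta_c\rightarrow\gamma^*\gamma^*$ form factor for arbitrary spacelike virtualities to all orders in $v$. It supplies the mixed corrections absent from the doubly virtual NNLO prediction. For the width, we have obtained the order-$v^2$ coefficient to all orders in $\beta_0\alpha_s$. Its two-loop term fixes the PMC scale of the relativistic correction and extends the analysis of Ref.~\cite{Wang} beyond the static limit.

Two contributions remain uncalculated here: the conformal part of the $\mathcal O(\alpha_s^2v^2)$ coefficient, and the operators with explicit gluon field strengths, which enter beyond relative order $v^2$. The absolute width from NRQCD therefore remains less precise than the lattice value. The normalized singly virtual form factor is much less sensitive to relativistic effects, which stay below one percent at the points examined across the {\it BABAR} range.

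\end{document}
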